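\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\lie}{\mathfrak}
\newcommand{\bd}{\mathbf d}
\newcommand{\cc}{\mathsf c}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\zz}{\mathfrak z}
\newcommand{\modes}{h_{\mathring{\mathbb A}^d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}

\title[Free-field realization at every central charge]{Free-field realization of higher Virasoro and Kac--Moody algebras at every central charge}
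\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Wang and Williams realized the two-dimensional Virasoro--Kac--Moody algebra of class $[\mathrm{Todd}\cdot\mathrm{Ch}(V)]_6$ in a free $\beta\gamma$ chiral algebra. We show that for every $d\ge2$ and every finite-dimensional Lie algebra $\lie g$, one $\beta\gamma$ system realizes the extensions attached to all invariant polynomials of degree $d+1$ on $\lie{gl}_d\oplus\lie g$. In particular, $d(d+1)/2$ pairs of free fields carry a stress tensor of every complex central charge. For local realizations this number has the optimal order of growth in $d$, and the corresponding number for $\lie{gl}_n$ is asymptotically optimal in $n$. For at most $d-2$ pairs, we determine the possible Virasoro central charges exactly.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

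On a curve, the Virasoro and affine Kac--Moody algebras act on free fields at every value of the central charge \cite{FFu,Wa,FFr}. The purpose of this paper is to prove the same for their higher-dimensional versions, and to estimate how many free fields are needed.

Let $\mathsf A$ be the Jouanolou model of the derived functions on $\mathbb A^d-\{0\}$. Vector fields and $\lie g$-valued functions with coefficients in $\mathsf A$ form a dg Lie algebra
\[
\lie l=\lie{witt}_d^\bullet\ltimes\lie g_d^\bullet .
\]
An invariant polynomial $\cc$ of degree $d+1$ on $\lie{gl}_d\oplus\lie g$ defines an $L_\infty$ central extension $\lie l^\flat_\cc$, and we call $\cc$ the \emph{central charge}. For a connected reductive group $G$, these polynomials form $H^{2d+2}(BGL_d\times BG;\C)$. The extensions come from \cite{FHK,GW1}. On the formal punctured disk they exhaust the central extensions when $\lie g$ is $0$ or $\lie{gl}_n$ \cite{GW2}.

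Gui, Wang and Williams \cite{GWW} attach to a vector space $V$ a free ghost chiral algebra $\cF_V$. Its modes form an $L_\infty$ algebra $\modes(\cF_V)$ with a distinguished central line. For $d=2$ and a $\lie g$-module $V$, they map $\lie l^\flat_\cc$ to these modes for the single class $\cc=[\mathrm{Todd}(\mathcal T)\mathrm{Ch}(V)]_6$. Our main result removes the restrictions on both $d$ and $\cc$.

\begin{thm*}[See Theorem \ref{thm:main}]
Let $d\ge2$, let $\lie g$ be any finite-dimensional Lie algebra, and let
\[
\dim V\ge\tfrac12\left(d^2+d+\dim\lie g+\rk\lie g\right).
\]
For every central charge $\cc$ there is an $L_\infty$ homomorphism
\[
\rho\colon(\lie{witt}_d^\bullet\ltimes\lie g_d^\bullet)^\flat_\cc\longrightarrow\modes(\cF_V)
\]
which is the identity on the central line. Its only components have arity $1$ and $d$, and the first does not depend on $\cc$.
\end{thm*}

The currents come from a nonlinear action on $V$, and the component of arity $d$ is a Wess--Zumino term. The proof rests on a closed formula for the one-loop chiral operations. That formula also settles the case of the quadratic currents of \cite{GWW}, for fields of any tensor type.

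\begin{thm*}[See Theorem \ref{thm:quadratic}]
For every $d\ge2$ and every $(\lie{gl}_d\oplus\lie g)$-module $V$, the quadratic currents realize the central charge $[\mathrm{Todd}(\mathcal T)\mathrm{Ch}(V)]_{2d+2}$. The equality holds for the cocycles themselves.
\end{thm*}

All these realizations are \emph{local}, that is, given by differential polynomials with constant coefficients. They are also \emph{conformal}: constant vector fields act by translations. The last section proves converse results for arbitrary realizations with these two properties.

\begin{thm*}[See Theorem \ref{thm:lower}]
Let $r(d,\lie g)$ be the least dimension of a space $V$ on which every central charge has a conformal local realization. Then
\[
\frac d2\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\le r(d,0)\le\frac{d(d+1)}2,
\qquad
\frac{n(n-d)}2\le r(d,\lie{gl}_n)\le\frac{n(n+1)+d(d+1)}2 .
\]
If $\lie g=0$ and $1\le\dim V\le d-2$, the central charges that occur are exactly those congruent to $\dim V\cdot[\mathrm{Todd}(\mathcal T)]_{2d+2}$ modulo the first Chern class.
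\end{thm*}

Thus $r(d,\lie{gl}_n)\sim n^2/2$ for fixed $d$, and $r(d,0)$ has order $d^2$. We do not determine $r(d,\lie g)$ exactly. For $\lie g=0$ an asymptotic factor of two remains between the bounds.

We now describe the relation to earlier work. Quadratic Kac--Moody currents were treated in all dimensions, using factorization algebras, in \cite{GwW}. The Todd formula is the chiral counterpart of the local Riemann--Roch theorem of \cite{GW2}, which identifies a cohomology class defined through Tate vector spaces. The closest predecessor of the main theorem is Yano's Wakimoto-type realization of higher Kac--Moody factorization algebras \cite{Ya}. To our knowledge, the realization of arbitrary Virasoro and mixed central charges, the case of general $\lie g$, and the converse results are new.

Several ideas in the proofs are borrowed. The role of wheels with $d+1$ vertices is explained in \cite{Wi}. Determining Feynman integrals from quadratic identities is the method of \cite{BGKWY,GWW}, where the wheel is computed for $d=2$. The passage from simplices to Bernoulli numbers follows \cite{FFS}. Cancelling anomalies on a homogeneous space by a Wess--Zumino term is a classical mechanism \cite{WZ,MMN,BNY,AG}. The descent formalism is that of local BRST cohomology \cite{BDK,BBH}.

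\subsection*{Conventions}
\begin{itemize}
\item The ground field is $\C$ and $d\ge2$. Both $\lie g$ and $V$ are finite-dimensional and ungraded. We put $r=\dim V$ and $\lie k=\lie{gl}_d\oplus\lie g$. The rank of a Lie algebra is the dimension of a Cartan subalgebra.
\item $\Inv^n(\lie a)$ is the space of invariant polynomials of degree $n$ on $\lie a$. We identify $\theta$ with the symmetric form satisfying $\theta(x,\dots,x)=\theta(x)$.
\item For a matrix $x$, put $\ch_n(x)=\tr(x^n)/n!$ and $\Td(x)=\det\frac{x}{1-e^{-x}}$. From now on subscripts denote polynomial degree. For $x\in\lie k$ and $m\in\lie{gl}(V)$, put
\[
\chi(x,m)=[\Td(x)\tr e^m]_{d+1},
\]
where $\Td$ is applied to the $\lie{gl}_d$-component. If $x$ acts on $V$ by $x_V$, put $\chi_V(x)=\chi(x,x_V)$.
\item We use Koszul signs and sum over repeated coordinate indices. The pairing of covectors and vectors is $(p|z)$. The simplex $\Delta^d$ has volume $1/d!$.
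\end{itemize}

\section{One-loop chiral operations in the Jouanolou model}

\subsection{Higher residues}
Let $I$ be a set with $n\ge2$ elements. Let $\mathbf J^I$ be the commutative dg algebra generated by the components of vectors $z_i-z_j$ and of covectors $x_{ij}=-x_{ji}$ and $\bd x_{ij}$, subject to
\[
(x_{ij}|z_i-z_j)=1,\qquad(\bd x_{ij}|z_i-z_j)=0 .
\]
This is the translation-invariant part of the Jouanolou model of configuration space. Derivatives commute with $\bd$ and satisfy $\partial_{z_i^a}x_{ij}^b=-x_{ij}^ax_{ij}^b$. Our propagator is $(d-1)!$ times that of \cite{GWW}:
\[
P_{ij}=(d-1)!\sum_a(-1)^{a-1}x_{ij}^a\,\bd x_{ij}^1\cdots\widehat{\bd x_{ij}^a}\cdots\bd x_{ij}^d .
\]
It is closed, and $P_{ij}\,d^dz$ is $GL_d$-invariant.

The unit chiral algebra of \cite[\S2.4]{GWW} assigns to $\omega\in\mathbf J^I$ a polynomial in covectors $\lambda_i$ with $\sum\lambda_i=0$. Write $R(\omega)$ for its constant term. By $\mathcal D$-linearity, the whole polynomial is $R(\omega\,e^{\sum(\lambda_i|z_i)})$. The following lemma is deduced from the definition in Appendix \ref{app:jouanolou}.

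\begin{lem}\label{lem:basic}
We have $R(P_{12})=\pm1$. Attach to a monomial the graph on $I$ with one edge for each factor $x_{ij}^a$ or $\bd x_{ij}^a$. If this graph is disconnected or has a cut vertex, then $R$ vanishes on the monomial.
\end{lem}

It is proved in \cite[\S2.4]{GWW} that the unit operations are $\mathcal D$-linear, symmetric and $GL_d$-equivariant, and that they satisfy the $L_\infty$ relations. We use these facts in the following form.
\begin{itemize}
\item[(R1)] $R$ vanishes on derivatives and outside degree $d(n-1)-1$. Relabelling $I$ changes it by a sign.
\item[(R2)] The map $\omega\otimes(d^dz)^{\otimes(n-1)}\mapsto R(\omega)$ is $GL_d$-invariant. In particular $R(P_{12}e^{(\lambda|z_1-z_2)})=R(P_{12})$.
\item[(R3)] $R(\bd\omega)=\sum R_{I'}(\omega)$, summed over $I'\subsetneq I$ with $|I'|\ge2$. Here $R_{I'}$ is, up to sign, the constant term of the composite operation that collapses $I'$ first.
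\end{itemize}
By the definition of composition, each $R_{I'}$ vanishes on derivatives. It vanishes on a monomial unless exactly $d(|I'|-1)-1$ factors $\bd x_{ij}^a$ have $i,j\in I'$. If $\omega'$ is free of $x_{ij}$ and $\bd x_{ij}$, then
\[
R_{\{i,j\}}(P_{ij}\omega')=\pm R(\omega'|_{i=j}),
\]
with a sign independent of $\omega'$.

We apply (R3) only to products of forms placed along the sides of a polygon with at least three vertices. A proper subset $I'$ spans at most $|I'|-1$ sides, each of degree at most $d-1$. The required degree is reached only for $|I'|=2$. Thus \emph{only contractions of single sides of degree $d-1$ contribute}.

\subsection{The wheel}
Let $\lambda_0+\dots+\lambda_d=0$ and $p_i=\lambda_1+\dots+\lambda_i$, so that $p_0=0$. For multi-indices $\kappa_0,\dots,\kappa_d$, define
\begin{equation}\label{eq:w}
w_{\kappa_0\dots\kappa_d}(\lambda)=\det(\lambda_1,\dots,\lambda_d)\int_{\Delta^d}k_0^{\kappa_0}\cdots k_d^{\kappa_d}\,dt,
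\qquad k_i=\sum_{j=0}^dt_j(p_j-p_i).
\end{equation}

\begin{thm}\label{thm:wheel}
With indices modulo $d+1$ and a sign depending only on $d$,
\[
R\Bigl(\prod_{i=0}^d\partial_{z_i}^{\kappa_i}P_{i,i+1}\cdot e^{\sum(\lambda_i|z_i)}\Bigr)=\pm\,w_{\kappa_0\dots\kappa_d}(\lambda).
\]
\end{thm}

\begin{proof}
On any polygon write $\zeta_i=z_i-z_{i+1}$ and $P_i=P_{i,i+1}$. Then $\sum\zeta_i=0$, and in the statement $\sum(\lambda_i|z_i)=\sum(p_i|\zeta_i)$.

\emph{Step 1: no derivatives.} Let $\psi$ be an odd auxiliary vector. Put $X=(x_{01}|\psi)$ and $\eta_n=X(\bd X)^{n-1}$, and let $\iota=\zeta_0^a\,\partial/\partial\psi^a$. The defining relations give
\[
\iota\eta_1=1,\qquad\iota\eta_n=\bd\eta_{n-1}\ \ (n\ge2),\qquad\eta_d=\pm P_0\,\psi^1\cdots\psi^d .
\]
For $1\le n\le d$, consider on the $(n+1)$-gon
\[
H_n(p_1,\dots,p_n)=R\Bigl(\eta_n\prod_{i=1}^nP_i\,e^{(p_i|\zeta_i)}\Bigr).
\]
It is $GL_d$-invariant by (R2) and has degree $n$ in $\psi$. By the first fundamental theorem of invariant theory, $H_n=C_n(p_1|\psi)\cdots(p_n|\psi)$ for a constant $C_n$.

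Since $\zeta_0=-\sum_{i\ge1}\zeta_i$, inserting $\iota$ under $R$ applies $\pm\sum_i(\partial_{p_i}|\partial_\psi)$ to $H_n$. At $p_1=0$ the result is
\[
\pm(d-n+1)\,C_n\,(p_2|\psi)\cdots(p_n|\psi).
\]
For $n=1$ it is also $R(P_1)=\pm1$. For $n\ge2$, property (R3) expresses the insertion as $\sum_{i\ge1}\pm H_{n-1}(p_1,\dots,\widehat{p_i},\dots,p_n)$, and only $i=1$ survives at $p_1=0$. Hence $dC_1=\pm1$ and $(d-n+1)C_n=\pm C_{n-1}$. It follows that $C_d=\pm1/d!$.

\emph{Step 2: the generating series.} Now let $p_0,\dots,p_d$ be arbitrary. For formal vectors $\zz_i$, put
\[
E_i=e^{(\zz_i|\partial_{z_i})}\bigl(P_i\,e^{(p_i|\zeta_i)}\bigr),\qquad\Phi=R(E_0\cdots E_d).
\]
On this product $\partial_{z_i}$ acts as $\partial_{\zz_i}-\partial_{\zz_{i-1}}$. By (R1), $\Phi$ depends on the $\zz_i$ only through $\zz=\sum\zz_i$. Translating all $p_i$ by $q$ multiplies $\Phi$ by $e^{(q|\zz)}$. At $p_0=0$, property (R2) says that $\Phi$ transforms like $\det(p_1,\dots,p_d)$. Invariant theory therefore gives
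\[
\Phi=\vol(p_0,\dots,p_d)\,f(u_0,\dots,u_d),\qquad u_i=(p_i|\zz),
\]
where $\vol=\det(p_1-p_0,\dots,p_d-p_0)$ and $f$ is a power series with $\sum_i\partial_{u_i}f=f$. By Step 1, $f(0)=\pm1/d!$.

\emph{Step 3: the $(d+2)$-gon.} Apply (R3) to the closed form $E_0\cdots E_{d+1}$. Each term vanishes on derivatives, so it too depends only on $\sum\zz_i$. We may thus take $\zz_i=0$ when contracting the $i$th side. For some fixed signs $\sigma_i$ we obtain
\[
\sum_{i=0}^{d+1}\sigma_i\vol(p_0,\dots,\widehat{p_i},\dots,p_{d+1})\,f(u_0,\dots,\widehat{u_i},\dots,u_{d+1})=0 .
\]
Take $p_j,p_{j+1},p_{j+2}$ collinear and everything else generic. Only three terms remain. Setting $\zz=0$ shows that their signs alternate, because $f(0)\ne0$. Displaying only the arguments of $f$ in positions $j$ and $j+1$, we get
\[
(c-b)f(b,c)-(c-a)f(a,c)+(b-a)f(a,b)=0 .
\]
At $a=0$ this reads $(c-b)f(b,c)=cf(0,c)-bf(0,b)$. So the coefficient of $b^ic^l$ in $f(b,c)$ depends only on $i+l$.

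This holds for every $j$. Hence all monomials of degree $m$ in $f$ have the same coefficient $f_m$. The equation $\sum\partial_{u_i}f=f$ gives $(m+d)f_m=f_{m-1}$, so $f_m=\pm1/(m+d)!$ with one common sign. Equivalently,
\[
f=\pm\int_{\Delta^d}e^{\sum t_iu_i}\,dt .
\]
The theorem follows by expanding $e^{-\sum(p_i|\zz_i)}\Phi$ in the $\zz_i$.
\end{proof}

\section{The Todd class via chiral operations}

\subsection{Modes of the free ghost chiral algebra}
By a \emph{differential algebra} we mean a commutative dg algebra $(B,\delta)$ with commuting degree zero derivations $\partial_1,\dots,\partial_d$ that commute with $\delta$. We write $\int$ for the projection to $B/\im\partial$. The basic example is $\mathsf A=\mathbf J^{\{1,2\}}$ with $z=z_1-z_2$.

Let $B[\gamma,\beta]$ be obtained by freely adjoining $\gamma^a$ of degree $0$ and $\beta_a$ of degree $d-1$, for $1\le a\le r$, with all their derivatives. We regard $\gamma$ as $V$-valued. Put
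\[
\lie h_V(B)=\bigl(B[\gamma,\beta]/\im\partial\bigr)[d-1],
\]
so that $\lie h_V(\mathsf A)=\modes(\cF_V)$.

The brackets of \cite[\S\S3.2--3.3]{GWW} make sense for any $B$. One has $\ell_1=\delta$. For $n\ge2$, the bracket $\ell_n$ is a sum over Wick contractions between distinct inputs. Contracting $\gamma^a$ in input $i$ with $\beta_a$ in input $j$ gives $\pm P_{ij}$, with derivatives placed accordingly. The resulting product $\omega$ is replaced by $R(\omega\,e^{\sum(\lambda_i|z_i)})$, in which $\lambda_i$ differentiates what remains of input $i$.

Here we have rescaled $\beta$ by $\pm(d-1)!$. We have $R(\partial_{z_2}^\kappa P_{12}\,e^{\sum(\lambda_i|z_i)})=R(P_{12})\lambda_1^\kappa$. So the sign can be chosen such that a single contraction with the $\beta$ in $\int Q^a\beta_a$ applies the derivation
\begin{equation}\label{eq:evol}
\mathbf Q=\sum_\kappa\partial^\kappa Q^a\frac{\partial}{\partial(\partial^\kappa\gamma^a)}
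\end{equation}
to the other input.

The field-independent modes $Z=(\mathsf A/\im\partial)[d-1]$ are central. They form a line in degree zero by Lemma \ref{lem:center}.

Let $L=\sum L_\kappa\partial^\kappa$ be a matrix differential operator with coefficients of degree one. Define
\[
\tau(L)=\frac1{d+1}\sum_{\kappa_0,\dots,\kappa_d}\int w_{\kappa_0\dots\kappa_d}(\lambda)\,\tr(L_{\kappa_0}\cdots L_{\kappa_d}),
\]
where $\lambda_i$ differentiates $L_{\kappa_i}$.

\begin{prop}\label{prop:curv}
Let $Q^a,W\in B[\gamma]$ have degrees $1$ and $d$, and let $\Psi=\int(Q^a\beta_a+W)$. Put
\begin{equation}\label{eq:sL}
s=\delta+\mathbf Q,\qquad L^a_b=-\sum_\kappa\frac{\partial Q^a}{\partial(\partial^\kappa\gamma^b)}\,\partial^\kappa .
\end{equation}
There is a sign $\varepsilon$, depending only on $d$, such that
\[
\sum_{n\ge1}\frac1{n!}\ell_n(\Psi,\dots,\Psi)=\int\bigl(s(Q^a)\beta_a+sW\bigr)+\varepsilon\,\tau(L).
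\]
\end{prop}

\begin{proof}
Each input has at most one $\beta$, so a contraction graph with $n$ vertices has $e\le n$ edges. If it contributes, Lemma \ref{lem:basic} forces it to have two vertices or to be a polygon. By (R1), $(d-1)e=d(n-1)-1$. So it is a single edge or a $(d+1)$-gon.

By \eqref{eq:evol}, the single edges together with $\ell_1$ give the first term. In a polygon every vertex uses its $\beta$ and one $\gamma$, so the polygon is oriented and $W$ does not occur. By symmetry the $d!$ oriented polygons contribute equally, which gives the factor $d!/(d+1)!$. Consider the one that contracts $\partial^{\kappa_i}\gamma$ at $i$ with $\beta$ at $i+1$. It leaves $\tr(L_{\kappa_0}\cdots L_{\kappa_d})$ and the product of propagators in Theorem \ref{thm:wheel}. All the $L_\kappa$ have degree one, so the Koszul sign depends only on $d$.
\end{proof}

\subsection{First-order operators}
For $\theta\in\Inv^{d+1}(\lie a)$ and $A\in B^1\otimes\lie a$, put
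\[
\Theta_\theta(A)=d!\int\theta(A,\partial_1A,\dots,\partial_dA).
\]
For $\xi\in B^1\otimes\C^d$, let $J\xi=(\partial_j\xi^i)$ be the Jacobian matrix.

\begin{prop}\label{prop:todd}
For $\xi\in B^1\otimes\C^d$ and $M\in B^1\otimes\lie{gl}(V)$,
\[
\tau(\xi^j\partial_j+M)=\Theta_\chi(-J\xi,M).
\]
\end{prop}

\begin{proof}
We may assume that $B$ is freely generated by the entries of $\xi$ and $M$. Substitute
\[
\xi=\sum_{i=0}^d\epsilon_ie^{(\lambda_i|z)}u_i,\qquad M=\sum_{i=0}^d\epsilon_ie^{(\lambda_i|z)}m_i,
\]
with odd constants $\epsilon_i$, and take the coefficient of $\epsilon_0\cdots\epsilon_d$ at $z=0$. This symbol determines a differential polynomial of degree $d+1$, and $\partial$ multiplies it by $\sum\lambda_i$. So it suffices to compare symbols on $\sum\lambda_i=0$.

On this subspace $\det(\lambda_1,\dots,\lambda_d)$ is alternating in all $d+1$ covectors, which cancels the signs from reordering the $\epsilon_i$. Divide both symbols by this determinant. The right side becomes the coefficient of $a_0\cdots a_d$ in
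\begin{equation}\label{eq:target}
\Td(-J)\tr e^m,\qquad J=\sum a_i\,u_i\otimes\lambda_i,\quad m=\sum a_im_i .
\end{equation}

The left side becomes a sum, over the $d!$ cyclic orders, of integrals over $\Delta^d$. View $t_0,\dots,t_d$ as the successive gaps between $d+1$ points $\vartheta_i\in\mathbb R/\mathbb Z$. The simplices then tile the torus modulo rotation, and the sum is
\[
\int_{(\mathbb R/\mathbb Z)^{d+1}}\tr\prod_i\bigl(m_i+(k_i|u_i)\bigr)\,d\vartheta,
\]
with the factors in the cyclic order of the $\vartheta_i$. In \eqref{eq:w} we have $k_0=\sum_{l\ge1}(t_l+\dots+t_d)\lambda_l$, and the other $k_i$ follow by cyclic symmetry. Put $b(\vartheta)=\{\vartheta\}-\frac12$, where braces denote the fractional part. In every cyclic order we then have
\[
k_i=-\tfrac12\lambda_i+\sum_{l\ne i}b(\vartheta_i-\vartheta_l)\,\lambda_l .
\]

Expand the product. Each $i$ contributes either the matrix $m_i-\frac12(\lambda_i|u_i)$ or an arrow $i\to l$ with scalar weight $b(\vartheta_i-\vartheta_l)(\lambda_l|u_i)$. If some $i$ emits an arrow and receives none, integration over $\vartheta_i$ gives zero. So the arrows form disjoint cycles, and the integral factorizes.

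The indices without arrows give a symmetrized trace. The Fourier series of $b$ shows that a cycle of length $n\ge2$ has integral
\[
\sum_{l\ne0}(-2\pi\sqrt{-1}\,l)^{-n}=-\mathrm B_n/n!,
\]
where $\mathrm B_n$ is the Bernoulli number. The sum of $\prod(\lambda_l|u_i)$ over the cycles on a given set of $n$ indices is the corresponding multilinear coefficient of $\frac1n\tr J^n$. Altogether we obtain the coefficient of $a_0\cdots a_d$ in
\[
\tr e^m\cdot\exp\Bigl(-\frac12\tr J-\sum_{n\ge2}\frac{\mathrm B_n}{n\cdot n!}\tr J^n\Bigr)=\tr e^m\cdot\det\frac{J}{e^J-1}.
\]
This is \eqref{eq:target}.
\end{proof}

\section{Free-field realization at every central charge}

\subsection{Local actions and Chern--Simons forms}
Let $\cG$ be the differential algebra freely generated by the components of $\xi\in\cG^1\otimes\C^d$ and $\alpha\in\cG^1\otimes\lie g$, with
\begin{equation}\label{eq:ghost}
\delta\xi=-\xi^j\partial_j\xi,\qquad\delta\alpha=-\xi^j\partial_j\alpha-\tfrac12[\alpha,\alpha].
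\end{equation}
These are the Maurer--Cartan equations of $\lie l$. The $\lie k$-valued element $N=(-J\xi,\alpha)$ satisfies $\delta N=-\xi^j\partial_jN-\frac12[N,N]$.

A \emph{local action} on $V$ is an element $Q\in\cG[\gamma]^1\otimes V$ for which the derivation $s$ of \eqref{eq:sL} has square zero. Given one, form the commutative dg algebra
\[
\Omega=\cG[\gamma]\otimes\Lambda[dz^1,\dots,dz^d],\qquad D=s+dz^j\partial_j .
\]
Taking the coefficient of $dz^1\cdots dz^d$ defines a cochain map $\int\colon\Omega\to\cG[\gamma]/\im\partial$ of degree $-d$.

Put $s'=s+\xi^j\partial_j$ and $e^j=dz^j-\xi^j$. On $\cG[\gamma]$ we have $D=s'+e^j\partial_j$. Since $s'\xi=0$, it follows that $De^j=-e^i\partial_i\xi^j$. So the $e^j$ generate a dg ideal $\cI$, and $\cI^{d+1}=0$.

For $A\in\Omega^1\otimes\lie a$ and $\theta\in\Inv^{d+1}(\lie a)$, put $F_A=DA+\frac12[A,A]$ and
\[
\CS_\theta(A)=(d+1)\int_0^1\theta(A,F_{tA},\dots,F_{tA})\,dt .
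\]
Recall from \cite{CS} that $D\CS_\theta(A)=\theta(F_A)$. Modulo exact terms, with $A_t=A_0+t(A_1-A_0)$, one also has
\begin{equation}\label{eq:cs}
\CS_\theta(A_1)-\CS_\theta(A_0)\equiv(d+1)\int_0^1\theta(A_1-A_0,F_{A_t},\dots,F_{A_t})\,dt .
\end{equation}
Call $A$ \emph{admissible} if $F_A\in\cI\otimes\lie a$. The next lemma is Bott's vanishing argument.

\begin{lem}\label{lem:bott}
If $A$ is admissible, then $\CS_\theta(A)$ is closed, and its class depends only on $A$ modulo $\cI$. If $A$ contains no $dz$, then $\int\CS_\theta(A)=\pm\Theta_\theta(A)$, with a sign depending only on $d$.
\end{lem}

\begin{proof}
The form $\theta(F_A)$ lies in $\cI^{d+1}$. So does the integrand of \eqref{eq:cs} when $A_0$ is admissible and $A_1\equiv A_0$ modulo $\cI$. For the last claim, only the part $t\,dz^j\partial_jA$ of $F_{tA}$ contributes.
\end{proof}

Let $x\mapsto v_x$ be a linear map from $\lie k$ to polynomial vector fields on $V$, and let $v_x'$ be the Jacobian of $v_x$. We call $v$ a \emph{polynomial action} if $[v_x,v_y]=-v_{[x,y]}$. A representation gives the example $v_x(\gamma)=x\gamma$. Put
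\[
\phi_x=(x,v'_x)\in\mathcal O(V)\otimes(\lie k\oplus\lie{gl}(V)).
\]
Differentiating the defining relation of a polynomial action gives
\begin{equation}\label{eq:phi}
\phi_{[x,y]}=[\phi_x,\phi_y]-v_x\phi_y+v_y\phi_x .
\end{equation}

\begin{lem}\label{lem:pointwise}
The element
\begin{equation}\label{eq:Q}
Q=-\xi^j\partial_j\gamma-v_N(\gamma)
\end{equation}
is a local action if and only if $v$ is a polynomial action. In that case $\phi_N$ is admissible and $\tau(L)=\Theta_\chi(\phi_N)$.
\end{lem}

\begin{proof}
By \eqref{eq:ghost} we have $s^2=s'^2$. Moreover $s'N=-\frac12[N,N]$ and $s'\gamma=-v_N$. Writing $N=N^\mu x_\mu$ in a basis of $\lie k$, we find
\[
s'^2\gamma=\tfrac12N^\mu N^\nu\bigl(v_{[x_\mu,x_\nu]}+[v_{x_\mu},v_{x_\nu}]\bigr).
\]
This proves the first claim. Equation \eqref{eq:phi} gives $s'\phi_N=-\frac12[\phi_N,\phi_N]$, so the curvature of $\phi_N$ is $e^j\partial_j\phi_N$. Finally $L=\xi^j\partial_j+v'_N$, and Proposition \ref{prop:todd} applies with $B=\cG[\gamma]$.
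\end{proof}

\subsection{Central extensions and local realizations}
Taking $V=0$ in the two lemmas shows that $\Theta_\cc(N)$ is a cocycle for every $\cc\in\Inv^{d+1}(\lie k)$. Define $\lie l^\flat_\cc=\lie l\oplus Z$ by adding to the brackets of $\lie l$ the $Z$-valued bracket with
\[
\tfrac1{(d+1)!}\,\ell_{d+1}(X,\dots,X)=\varepsilon\,\Theta_\cc(N).
\]
Here $X=(\xi,\alpha)$ is any element of degree one with coefficients in a graded commutative algebra.

\begin{rem}
The sign $\varepsilon$ amounts to a choice of generator of $Z$. For $d=2$ these are the cocycles of \cite[\S3.4]{GWW}, with the same numerical normalization. There the characteristic classes are evaluated on $+J\xi$. In the Todd formula, this changes only the overall sign and exchanges $V$ with its dual.
\end{rem}

\begin{defn}
A \emph{local realization} of central charge $\cc$ on $V$ is an element $\Psi\in\lie h_V(\cG)$ of degree one, vanishing at $\xi=\alpha=0$, such that
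\[
\sum_{n\ge1}\frac1{n!}\ell_n(\Psi,\dots,\Psi)=\varepsilon\,\Theta_\cc(N).
\]
\end{defn}

\begin{prop}\label{prop:master}
The local realizations of central charge $\cc$ are exactly the elements $\Psi=\int(Q^a\beta_a+\varepsilon W)$, where $Q$ is a local action, $W\in\cG[\gamma]^d$, and
\begin{equation}\label{eq:master}
\int sW=\Theta_\cc(N)-\tau(L).
\end{equation}
Each defines an $L_\infty$ homomorphism $\lie l^\flat_\cc\to\modes(\cF_V)$ which is the identity on $Z$. Its components on $\lie l$ have arity $1$ and $d$, and are the polarizations of the two terms of $\Psi$.
\end{prop}

\begin{proof}
Consider a monomial of $\Psi$ with $i\ge1$ factors from $\cG$ and $l$ factors $\beta$. Then $i+l(d-1)=d$, so $(i,l)$ is $(1,1)$ or $(d,0)$. After integration by parts, $\Psi$ has the stated form. Since $\int s(Q^a)\beta_a$ vanishes only if $sQ=0$, Proposition \ref{prop:curv} gives the first claim.

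A family of multilinear maps is an $L_\infty$ homomorphism if it preserves Maurer--Cartan elements with coefficients in every nilpotent commutative dg algebra $\lie m$. Such an element of $\lie m\otimes\lie l^\flat_\cc$ is a pair $(X,c)$. Here $X$ solves \eqref{eq:ghost}, so it defines a map of differential algebras $\cG\to(\C\oplus\lie m)\otimes\mathsf A$. The element $c\in\lie m\otimes Z$ satisfies $\delta c+\varepsilon\Theta_\cc(N)=0$. Since $c$ is central, $\Psi(X)+c$ is a Maurer--Cartan element.
\end{proof}

We call a local realization \emph{conformal} if $Q+\xi^j\partial_j\gamma$ contains no undifferentiated $\xi$. Local realizations on two spaces give one on their direct sum. The central charges add, because $L$ is block diagonal.

\begin{thm}\label{thm:quadratic}
Let $V$ be a representation of $\lie{gl}_d\oplus\lie g$. The quadratic currents
\[
(T,a)\longmapsto-\int\bigl(T^j\partial_j\gamma+(-JT,a)\cdot\gamma\bigr)^b\beta_b
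\]
and the identity of $Z$ define a strict homomorphism $\lie l^\flat_{\chi_V}\to\modes(\cF_V)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pointwise}, $\tau(L)=\Theta_{\chi_V}(N)$. So \eqref{eq:master} holds with $W=0$.
\end{proof}

\subsection{Wess--Zumino terms}
Call a polynomial action \emph{transitive} if the $v_x$ span the tangent space at every point of $V$.

\begin{prop}\label{prop:wz}
Let $v$ be a transitive polynomial action. Suppose that
\begin{equation}\label{eq:match}
\cc(x)=\chi(x,v'_x(\gamma))\qquad\text{whenever }v_x(\gamma)=0 .
\end{equation}
Then \eqref{eq:Q} extends to a conformal local realization of central charge $\cc$.
\end{prop}

\begin{proof}
Put $\lie a=\lie k\oplus\lie{gl}(V)$ and $\theta(x,m)=\cc(x)-\chi(x,m)$. By Lemmas \ref{lem:bott} and \ref{lem:pointwise}, the right side of \eqref{eq:master} is $\pm\int\CS_\theta(\phi_N)$. We show that $\CS_\theta(\phi_N)$ is exact.

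Work in the Lie algebra $\mathrm{Vect}(V)\ltimes(\mathcal O(V)\otimes\lie a)$, with polynomial coefficients. By \eqref{eq:phi}, the map $x\mapsto\hat x=-v_x+\phi_x$ is a homomorphism. So the $\mathcal O(V)$-span $\mathcal E$ of the $\hat x$ is a subalgebra, and
\[
\mathcal S=\mathcal E\cap(\mathcal O(V)\otimes\lie a)
\]
is an ideal of $\mathcal E$. The value of an element of $\mathcal S$ at a point $\gamma$ is $\phi_x(\gamma)$ for some $x$ with $v_x(\gamma)=0$. By \eqref{eq:match} and polarization, $\theta$ vanishes whenever all its arguments lie in $\mathcal S$.

The map $\mathcal E\to\mathrm{Vect}(V)$ is surjective at every point, hence surjective. So $\mathcal E$ contains elements $\nabla_a=\partial/\partial\gamma^a+\Gamma_a$ with polynomial $\Gamma_a$. Then
\begin{equation}\label{eq:S}
[\nabla_a,\nabla_b]\in\mathcal S,\qquad[\nabla_a,\mathcal S]\subset\mathcal S,\qquad
\sigma_x:=\hat x+v_x^a\nabla_a=\phi_x+v_x^a\Gamma_a\in\mathcal S .
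\end{equation}
Put $A_t=\Gamma_aD\gamma^a+t\sigma_N$. We compare Chern--Simons forms in three steps.

First, $A_1-\phi_N=\Gamma_ae^j\partial_j\gamma^a$ lies in $\cI\otimes\lie a$. By Lemma \ref{lem:bott}, $\CS_\theta(\phi_N)$ is cohomologous to $\CS_\theta(A_1)$.

Second, \eqref{eq:S} shows that $\sigma_N$ and all the $F_{A_t}$ are $\Omega$-linear combinations of elements of $\mathcal S$. So the integrand in \eqref{eq:cs} vanishes, and $\CS_\theta(A_1)$ is cohomologous to $\CS_\theta(A_0)$.

Third, $\CS_\theta(A_0)$ is the image of the polynomial form $\CS_\theta(\Gamma_ad\gamma^a)$ on $V$ under the dg map $d\gamma\mapsto D\gamma$. This form is closed, because the curvature components $[\nabla_a,\nabla_b]$ lie in $\mathcal S$. It is exact by the polynomial Poincar\'e lemma.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Suppose that $r\ge\frac12(d^2+d+\dim\lie g+\rk\lie g)$. There is a local action on $V$ which extends to a conformal local realization of every central charge $\cc\in\Inv^{d+1}(\lie{gl}_d\oplus\lie g)$.
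\end{thm}

\begin{proof}
We adapt the big cell used in the Wakimoto construction to an arbitrary Lie algebra. Choose a regular element $h\in\lie k$. The generalized null space $\lie k_0$ of $\operatorname{ad}h$ is a Cartan subalgebra, so it is nilpotent of dimension $d+\rk\lie g$. Rescale $h$ so that no nonzero eigenvalue is purely imaginary. Grouping the generalized eigenspaces by the sign of the real part gives
\[
\lie k=\lie k_-\oplus\lie k_0\oplus\lie k_+ .
\]
The $\lie k_\pm$ are subalgebras normalized by $\lie k_0$, and their elements are ad-nilpotent on $\lie k$. Replacing $h$ by $-h$ if necessary, assume that $\dim\lie k_-\le\dim\lie k_+$. Then $V_0=\lie k_-\oplus\lie k_0$ has dimension at most $\frac12(\dim\lie k+\rk\lie k)\le r$.

Let $K_-$ and $K_0$ be the simply connected nilpotent groups of $\lie k_-$ and $\lie k_0$. Identify $K_-\times K_0$ with $V_0$ by the exponential maps. For $x\in\lie k$, define
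\[
v_x(n,g)=(n\,y_-,\;y_0\,g),\qquad\text{where }\operatorname{Ad}_n^{-1}x=y_-+y_0+y_+ .
\]
This vector field is polynomial. Indeed, $\operatorname{Ad}_n^{-1}$ is polynomial in $n$, and invariant vector fields on a nilpotent group are polynomial.

Near the origin, the $v_x$ are the fundamental vector fields of the local homogeneous space $K/K_+$ in the chart $(n,g)\mapsto ngK_+$, because $K_0$ normalizes $\lie k_+$. So $[v_x,v_y]=-v_{[x,y]}$ near the origin, and hence everywhere. The formula shows that $v$ is transitive, with stabilizer $\operatorname{Ad}_n\lie k_+$ at $(n,g)$.

Every invariant polynomial of positive degree vanishes on $\lie k_+$, since $e^{-t\operatorname{ad}h}$ contracts $\lie k_+$ to zero. It therefore vanishes on every stabilizer. If $x$ lies in the stabilizer of $\gamma$, then $v'_x(\gamma)v_y(\gamma)=v_{[x,y]}(\gamma)$. So $v_x'(\gamma)$ is induced by $\operatorname{ad}x$ and is nilpotent. Thus both sides of \eqref{eq:match} vanish, for every $\cc$. By Proposition \ref{prop:wz}, every central charge is realized on $V_0$.

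Finally, write $V=V_0\oplus U$ with $U$ a trivial representation. Realize $\chi_U$ on $U$ by Theorem \ref{thm:quadratic}, and realize $\cc-\chi_U$ on $V_0$.
\end{proof}

Together with Proposition \ref{prop:master}, this proves the first theorem of the introduction.

\subsection{Example: the linear dilaton}\label{ex:dilaton}
Take $\lie g=0$, $V=\C$ and $v_x=\tr(x)\,\partial/\partial\gamma$. The stress tensor is
\[
T\longmapsto\int(\operatorname{div}T-T^j\partial_j\gamma)\,\beta .
\]
Every stabilizer is $\lie{sl}_d$, and $v'=0$. By Proposition \ref{prop:wz}, one pair of fields realizes
\[
\cc=\Td_{d+1}+\ch_1\cdot\,\theta\qquad\text{for every }\theta\in\Inv^d(\lie{gl}_d).
\]
This generalizes the Feigin--Fuchs construction. For $d=2$ every invariant cubic is divisible by $\ch_1$, so $r(2,0)=1$.

\section{The number of free fields}

\begin{thm}\label{thm:lower}
Suppose that $\cc$ has a conformal local realization on a space of dimension $r$.
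\begin{enumerate}
\item Let $\lie g=0$ and $1\le r\le d-2$. Then $\cc\in r\Td_{d+1}+\ch_1\cdot\Inv^d(\lie{gl}_d)$. Conversely, every such class occurs.
\item Let $\lie g=0$, and write $\cc$ as a polynomial in $\ch_1,\dots,\ch_d$. If some monomial with smallest index $i$ has a coefficient outside $\mathbb Q$, then $r\ge d(i-1)/2$.
\item Let $\lie g=\lie{gl}_n$ with $n>d$, and write $\cc|_{\lie g}$ as a polynomial in $\ch_1,\dots,\ch_n$. If the coefficient of $\ch_{d+1}$ is not an integer, then $r\ge n(n-d)/2$.
\end{enumerate}
\end{thm}

The lower bound for $r(d,0)$ in the introduction is the case $i=\lfloor(d+1)/2\rfloor$ of (2). The realizations here may involve arbitrarily many derivatives. We reduce to actions of the form \eqref{eq:Q} by a dilation.

\subsection{Restriction to a stabilizer}

\begin{lem}\label{lem:descent}
For a local action, $\int$ induces an isomorphism
\[
H^{2d+1}(\Omega,D)\cong H^{d+1}(\cG[\gamma]/\im\partial,s).
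\]
The same holds for a family of local actions over $\C[t]$.
\end{lem}

\begin{proof}
The part of $\cG[\gamma]$ of polynomial degree $n\ge1$ is a summand of the $n$th tensor power of a free $\C[\partial_1,\dots,\partial_d]$-module. It is therefore projective, and its Koszul complex is exact below the top degree. So the kernel of the surjection $\int$ is exact for $dz^j\partial_j$ in each positive degree of $\cG$. The remaining part has total degree at most $d$. Hence the kernel has no $D$-cohomology above degree $d$.
\end{proof}

Fix a conformal local realization $(Q,W)$. For $t\ne0$, let $\varphi_t$ be the automorphism of $\Omega$ given by
\[
\partial^\kappa\xi\mapsto t^{|\kappa|-1}\partial^\kappa\xi,\qquad
\partial^\kappa\alpha\mapsto t^{|\kappa|}\partial^\kappa\alpha,\qquad
\partial^\kappa\gamma\mapsto t^{|\kappa|}\partial^\kappa\gamma,\qquad
dz\mapsto t^{-1}dz .
\]
It commutes with $\delta$ and with $dz^j\partial_j$. So $Q_t=\varphi_tQ$ is a local action, with total differential $D_t=\varphi_tD\varphi_t^{-1}$. By conformality, $Q_t$ is polynomial in $t$ and $Q_0$ has the form \eqref{eq:Q}. Let $v$ be the polynomial action given by Lemma \ref{lem:pointwise}, and put
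\[
\lie q=\{x\in\lie k:v_x(0)=0\}.
\]
This subalgebra has codimension at most $r$. It acts linearly on $V$ by $x\mapsto v'_x(0)$, so $\chi_V$ is defined on $\lie q$.

Let $X=(T,a)$ consist of a polynomial vector field and a polynomial $\lie g$-valued function. Let $q(X)\in V[z]$ be the value of $Q$ at $(\xi,\alpha)=X$ and $\gamma=0$. The equation $s^2=0$ says that the derivations \eqref{eq:evol} define an action on fields. So $\ker q$, the stabilizer of the zero field, is a Lie subalgebra. It contains the constant vector fields. Embed $\lie k$ by $(x,a)\mapsto(-(xz)^j\partial_j,a)$; then $\lie k\cap\ker q=\lie q$.

For a subalgebra $\lie s\subset\ker q$, let $C^\bullet(\lie s)$ be the complex of cochains that depend on finitely many Taylor coefficients at the origin. Put $N_0(T,a)=(-JT(0),a(0))$. Dilations act by $(T,a)\mapsto(t^{-1}T(tz),a(tz))$, and $N_0$ is the projection to weight zero. So if $\lie s$ is stable under dilations, then $N_0\in C^1(\lie s)\otimes\lie q$.

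\begin{prop}\label{prop:restrict}
Suppose that dilations preserve $\lie s$ and act trivially on its cohomology. Then $\CS_\theta(N_0)$ is exact in $C^\bullet(\lie s)$ for $\theta=\cc|_{\lie q}-\chi_V$.
\end{prop}

\begin{proof}
Define an algebra map $\ev\colon\Omega\to C^\bullet(\lie s)$ as follows. It kills $dz$ and all $\partial^\kappa\gamma$. It sends $\partial^\kappa\xi$ and $\partial^\kappa\alpha$ to the cochains $\partial^\kappa T(0)$ and $\partial^\kappa a(0)$. Since $q(\lie s)=0$, it is a dg map for $D$. It intertwines $\varphi_t$ with dilations, so it is a dg map for every $D_t$, including $t=0$.

Let $L_t$ be the operator attached to $Q_t$. Its coefficients are $t^{|\kappa|}\varphi_tL_\kappa$. The polynomial $w_{\kappa_0\dots\kappa_d}$ is homogeneous of degree $d+\sum|\kappa_i|$. Hence
\begin{equation}\label{eq:scale}
\tau(L_t)=t^{-d}\varphi_t\tau(L).
\end{equation}
By \eqref{eq:master}, $\tau(L)$ is a cocycle. So $\tau(L_t)$ is a cocycle over $\C[t]$. By Lemma \ref{lem:descent}, it lifts to a $D_t$-cocycle $\omega_t$ that is polynomial in $t$.

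For $t\ne0$, equation \eqref{eq:scale} shows that $\varphi_t\omega_1$ is another lift. It is therefore cohomologous to $\omega_t$, and so $[\ev\omega_t]=[\ev\omega_1]$. Since $[\ev\omega_t]$ is polynomial in $t$, this equality persists at $t=0$.

By \eqref{eq:master} and Lemmas \ref{lem:bott} and \ref{lem:descent}, $\omega_1$ is cohomologous to $\pm\CS_\cc(N)$. Using also Lemma \ref{lem:pointwise}, $\omega_0$ is cohomologous to $\pm\CS_\chi(\phi_N)$, with the same sign. Applying $\ev$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
We use the Lie-theoretic facts collected in Appendix \ref{app:lie}.

\emph{Part (3).} Suppose that $r<n(n-d)/2$. By Lemma \ref{lem:large}, $\lie q\cap\lie g$ contains a standard copy $\lie s$ of $\lie{sl}_{d+1}$. Dilations fix $\lie s$ pointwise. By Proposition \ref{prop:restrict} and (B1), the restrictions of $\cc$ and $\ch_{d+1}(V)$ to $\lie s$ agree modulo decomposable invariants. The polynomial $\ch_{d+1}$ is indecomposable on $\lie s$. So Lemma \ref{lem:integer} shows that its coefficient in $\cc$ is an integer.

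\smallskip
Parts (1) and (2) follow from one claim.

\emph{Claim.} Let $\lie g=0$ and $2\le i\le k$ with $i+k=d+1$. Suppose that $r\le k^2$ and that $\lie q$ contains a standard $\lie{sl}_{k+1}$. Let $\cc_0\in\Inv^{d+1}(\lie{gl}_d)$ restrict to $\chi_V$ on $\lie{sl}_{k+1}$. Then $\cc-\cc_0$ lies in the ideal $(\ch_1,\dots,\ch_{i-1})$.

\smallskip
Choose linear coordinates in which $\lie{sl}_{k+1}$ acts on $z^1,\dots,z^{k+1}$. Let $\Sigma_l$ be the space of divergence-free vector fields in these variables with homogeneous coefficients of degree $l$. We know that $\Sigma_0,\Sigma_1\subset\ker q$.

Let $l\ge2$, and assume that $\Sigma_{l-1}\subset\ker q$. For $T\in\Sigma_l$ we have $\partial_jq(T)=q(\partial_jT)=0$, so $q(T)$ is a constant vector. Thus $\Sigma_l\cap\ker q$ is an $\lie{sl}_{k+1}$-submodule of codimension at most $r$. By Pieri's rule $\Sigma_l$ is irreducible, and
\[
\dim\Sigma_l=(k+1)\binom{k+l}{l}-\binom{k+l-1}{l-1}\ge k\binom{k+2}2>k^2 .
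\]
Hence $\Sigma_l\subset\ker q$, and by induction this holds for all $l$.

It follows that $\ker q$ contains the Lie algebra $\lie w_k$ of all polynomial vector fields in $z^1,\dots,z^k$, embedded by
\[
T\longmapsto T-(\operatorname{div}T)\,z^{k+1}\partial_{k+1}.
\]
Dilations preserve it. They act trivially on its cohomology, because they are generated by its Euler field. So Proposition \ref{prop:restrict} shows that $\CS_{\cc-\cc_0}(N_0)$ is exact in $C^\bullet(\lie w_k)$.

Here $N_0$ takes values in $\lie{gl}_k$, embedded in $\lie{sl}_{k+1}$ by $x\mapsto x\oplus(-\tr x)$. Put $\theta_1=\tr x$, and for $2\le l\le k$ let $\theta_l$ be the restriction of $\ch_l$ along this embedding. These generate the invariants of $\lie{gl}_k$.

Consider a monomial $\ch_{i_1}\cdots\ch_{i_p}$ of degree $d+1$ with $i_1\le\dots\le i_p\le d$. Note that $p\ge2$. If $i_1<i$, then $i_2+\dots+i_p>k$, and its Chern--Simons class vanishes by (B2). If $i_1\ge i$, then $i_2+\dots+i_p\le k$, and its class is the Vey basis element $y_{i_1}\theta_{i_2}\cdots\theta_{i_p}$. These elements are linearly independent, which proves the claim.

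\smallskip
\emph{Part (2).} We may assume that $i\ge2$. Put $k=d+1-i$, so that $i\le k$. Suppose that $r<d(i-1)/2=d(d-k)/2$. Then $r\le k^2$, since $d\le2k-1$. By Lemma \ref{lem:large}, $\lie q$ contains a standard $\lie{sl}_{k+1}$. The weights of $V$ under $\lie{sl}_{k+1}$ are integral, so we can take $\cc_0\in\mathbb Q[\ch_2,\dots,\ch_{k+1}]$. By the claim, every monomial of $\cc$ with smallest index $i$ has a rational coefficient.

\emph{Part (1).} Here $d\ge3$. By (B3), $\lie q$ contains $\lie{sl}_d$, which acts trivially on $V$ because $r<d$. Apply the claim with $i=2$, $k=d-1$ and $\cc_0=r\Td_{d+1}$. For the converse, add a trivial representation of dimension $r-1$ to the example of \S\ref{ex:dilaton}. \qed

\begin{rem}
The proof of (3) is unchanged if $\xi$ is set to zero throughout. So this bound also holds for local realizations of the Kac--Moody algebra alone.
\end{rem}

\appendix
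\section{Computations in the Jouanolou model}\label{app:jouanolou}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
We recall the definition from \cite[\S\S2.2--2.3]{GWW}. Each edge $e$ of the graph receives a parameter $t_e>0$, and one puts $y_e=\bar z_e/t_e$. One then substitutes
\[
x_e^a\mapsto-e^{-(y_e|z_e)}dy_e^a,\qquad\bd x_e^a\mapsto-e^{-(y_e|z_e)}(dy_e|z_e)\,dy_e^a .
\]
Up to sign, integration over all the $t_e$ recovers the monomial evaluated at $x_e=\bar z_e/|z_e|^2$. To get $R$, up to sign, one instead integrates over $n-1$ of the points, each against $(2\pi\sqrt{-1})^{-d}d^dz$. The result is a form on the space of parameters modulo simultaneous scaling, and one integrates it over that quotient.

By the explicit formula in \cite[\S2.2]{GWW}, this form vanishes for a disconnected graph. For a connected graph, it depends on $t$ only through the graphical Green's function and its differential. The entries of the Green's function are the currents in the electrical network with resistances $t_e$, for a unit source and sink. If there is a cut vertex, these currents do not change when the resistances on one side are rescaled. The form is then pulled back from a space of smaller dimension, and its integral is zero.

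For $P_{12}/(d-1)!$ there are $d$ parallel edges. Write $1/t_e=ua_e$ with $a\in\Delta^{d-1}$, and put $y=u\bar z$. Integration over $a$ leaves $g(z,y)e^{-(y|z)}d^dy$, where the polynomial $g$ is homogeneous of degree $d-1$ in $y$. Further integration over $u$ must give
\[
\pm|z|^{-2d}\sum_a(-1)^{a-1}\bar z^a\,d\bar z^1\cdots\widehat{d\bar z^a}\cdots d\bar z^d .
\]
Hence $g(z,\bar z)=\pm|z|^{2d-2}/(2d-2)!$. Computing $R$ on the slice $u=1$ gives
\[
\frac{R(P_{12})}{(d-1)!}=\pm\frac1{\pi^d\,(2d-2)!}\int_{\C^d}|z|^{2d-2}e^{-|z|^2}=\pm\frac1{(d-1)!}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:center}
The space $\mathsf A/\im\partial$ is one-dimensional and lies in degree $d-1$.
\end{lem}

\begin{proof}
The affine variety $\{(x|z)=1\}$ is the open subset $\{(u|z)\ne0\}$ of $\mathbb A^d\times\mathbb P^{d-1}$, with $x=u/(u|z)$. Let $\pi$ be its projection to $\mathbb P^{d-1}$. Then $\mathsf A^k=\Gamma(\pi^*\Omega^k_{\mathbb P^{d-1}})$, and the $\partial_j$ differentiate along the fibers of $\pi$. So $\mathsf A^k/\im\partial$ is the $d$th hypercohomology of the relative de Rham complex of $\pi^*\Omega^k_{\mathbb P^{d-1}}$.

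The fibers are $\mathbb G_m\times\mathbb A^{d-1}$. The relative cohomology sheaves are therefore two copies of $\Omega^k_{\mathbb P^{d-1}}$, in degrees $0$ and $1$, generated by $1$ and $(x|dz)$. The Leray spectral sequence gives $\mathsf A^k/\im\partial\cong H^{d-1}(\mathbb P^{d-1},\Omega^k)$. This is $\C$ for $k=d-1$ and zero otherwise.
\end{proof}

\section{Lie theory background}\label{app:lie}

A \emph{standard} $\lie{sl}_m$ in $\lie{gl}_n$ is a conjugate of the upper left block. An invariant is \emph{decomposable} if it is a sum of products of invariants of positive degree. We use three classical facts.

\smallskip
\noindent(B1) (Cartan \cite{Ca}.) Let $\lie s$ be semisimple, with tautological cochain $N_0\in C^1(\lie s)\otimes\lie s$. For an invariant $\theta$ of positive degree, $\CS_\theta(N_0)$ is exact if and only if $\theta$ is decomposable.

\smallskip
\noindent(B2) (Gelfand--Fuks and Vey; see \cite[\S2.2]{Fu} and \cite{Go}.) On $\lie w_k$, let $N_0(T)=-JT(0)$, with curvature $F$. Polynomials in $F$ of degree greater than $k$ vanish. Let $\theta_1,\dots,\theta_k$ generate the invariants of $\lie{gl}_k$, with $\deg\theta_l=l$. Then $y_l\mapsto\CS_{\theta_l}(N_0)$ and $\theta_l\mapsto\theta_l(F)$ define a quasi-isomorphism
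\[
\Lambda[y_1,\dots,y_k]\otimes\C[\theta_1,\dots,\theta_k]/(\deg>k)\longrightarrow C^\bullet(\lie w_k),\qquad dy_l=\theta_l .
\]
Vey's basis of the cohomology contains all $y_{i_1}\theta_{i_2}\cdots\theta_{i_p}$ with $i_1\le\dots\le i_p\le k$ and $i_2+\dots+i_p\le k<i_1+\dots+i_p$. Note also that $\CS_{\theta\theta'}$ and $\CS_\theta\cdot\theta'(F)$ differ by an exact term, since they have the same differential in the acyclic Weil algebra.

\smallskip
\noindent(B3) A proper irreducible subalgebra of $\lie{sl}_m$ is semisimple and has dimension at most $m(m+1)/2$. For a simple subalgebra, this is read off from the list of smallest representations. A non-simple one lies in $\lie{sl}_a\oplus\lie{sl}_b$ with $m=ab$ and $a,b\ge2$. It follows that for $m\ge3$ every proper subalgebra of $\lie{sl}_m$ has codimension at least $m-1$.

\begin{lem}\label{lem:large}
Let $k\ge2$. A subalgebra $\lie p\subset\lie{gl}_n$ of codimension less than $n(n-k)/2$ contains a standard $\lie{sl}_{k+1}$.
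\end{lem}

\begin{proof}
Suppose that it does not. Let $U_1,\dots,U_p$ be the composition factors of $\C^n$ under $\lie p$, of dimensions $n_j$. The radical of $\lie p$ acts by scalars on each $U_j$. So its dimension is at most $p+\sum_{i<j}n_in_j$, and a Levi subalgebra $\lie s$ acts irreducibly on each $U_j$.

Divide the dimension of each simple ideal of $\lie s$ equally among the $U_j$ on which it acts nontrivially. We claim that the share of $U_j$ is at most $\frac12n_j(n_j+k)-1$. There are three cases.
\begin{itemize}
\item If $n_j\le k$, the share is at most $n_j^2-1$.
\item If $n_j>k$ and the image of $\lie s$ in $\lie{sl}(U_j)$ is proper, the share is at most $n_j(n_j+1)/2$ by (B3).
\item If $n_j>k$ and the image is $\lie{sl}(U_j)$, the corresponding ideal is not standard. It therefore acts on a second factor, and the share is at most $n_j^2/2$.
\end{itemize}
Each case gives the claim. Summing, we obtain $\dim\lie p\le n(n+k)/2$, contrary to the hypothesis.
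\end{proof}

\begin{lem}\label{lem:integer}
Let $V$ be a representation of $\lie{sl}_m$ and let $l\ge1$. Modulo decomposables, $\ch_l(V)$ is an integer multiple of $\ch_l$.
\end{lem}

\begin{proof}
Modulo decomposables, $\ch_l(U\otimes U')\equiv\dim U\,\ch_l(U')+\dim U'\,\ch_l(U)$. The exterior powers of $\C^m$ generate the representation ring, so it suffices to treat them. We have
\[
\sum_jt^j\ch(\Lambda^j\C^m)=(1+t)^m\exp\Bigl(\sum_{l\ge1}g_l(t)\ch_l\Bigr),\qquad g_l(t)=\sum_{a\ge1}(-1)^{a-1}a^{l-1}t^a .
\]
The series $g_l$ have integer coefficients, which proves the lemma.
\end{proof}

\begin{thebibliography}{BGKWY}
\bibitem[AG]{AG} L. Alvarez-Gaum\'e, P. Ginsparg, \emph{Geometry anomalies}, Nucl. Phys. B 262 (1985).
\bibitem[BNY]{BNY} J. Bagger, D. Nemeschansky, S. Yankielowicz, \emph{Anomaly constraints on nonlinear sigma models}, Nucl. Phys. B 262 (1985).
\bibitem[BBH]{BBH} G. Barnich, F. Brandt, M. Henneaux, \emph{Local BRST cohomology in gauge theories}, Phys. Rep. 338 (2000).
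\bibitem[BDK]{BDK} F. Brandt, N. Dragon, M. Kreuzer, \emph{The gravitational anomalies}, Nucl. Phys. B 340 (1990).
\bibitem[BGKWY]{BGKWY} K. Budzik, D. Gaiotto, J. Kulp, J. Wu, M. Yu, \emph{Feynman diagrams in four-dimensional holomorphic theories and the Operatope}, JHEP 07 (2023).
\bibitem[Ca]{Ca} H. Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie, Bruxelles, 1950.
\bibitem[CS]{CS} S.-S. Chern, J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. 99 (1974).
\bibitem[FHK]{FHK} G. Faonte, B. Hennion, M. Kapranov, \emph{Higher Kac--Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. 346 (2019).
\bibitem[FFS]{FFS} B. Feigin, G. Felder, B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. 127 (2005).
\bibitem[FFr]{FFr} B. Feigin, E. Frenkel, \emph{Affine Kac--Moody algebras and semi-infinite flag manifolds}, Comm. Math. Phys. 128 (1990).
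\bibitem[FFu]{FFu} B. Feigin, D. Fuchs, \emph{Representations of the Virasoro algebra}, in Representation of Lie groups and related topics, Gordon and Breach, 1990.
\bibitem[Fu]{Fu} D. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.
\bibitem[Go]{Go} C. Godbillon, \emph{Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels}, S\'eminaire Bourbaki, exp. 421 (1972/73).
\bibitem[GWW]{GWW} Z. Gui, M. Wang, B. R. Williams, \emph{Higher-dimensional chiral algebras in the Jouanolou model and free-field realization}, arXiv:2510.26608.
\bibitem[GW1]{GW1} Z. Gui, B. R. Williams, \emph{Two-dimensional Virasoro algebras}, arXiv:2605.10549.
\bibitem[GW2]{GW2} Z. Gui, B. R. Williams, \emph{Higher-dimensional Virasoro algebras}, arXiv:2608.04965.
\bibitem[GwW]{GwW} O. Gwilliam, B. R. Williams, \emph{Higher Kac--Moody algebras and symmetries of holomorphic field theories}, arXiv:1810.06534.
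\bibitem[MMN]{MMN} A. Manohar, G. Moore, P. Nelson, \emph{A comment on sigma model anomalies}, Phys. Lett. B 152 (1985).
\bibitem[Wa]{Wa} M. Wakimoto, \emph{Fock representations of the affine Lie algebra $A_1^{(1)}$}, Comm. Math. Phys. 104 (1986).
\bibitem[WZ]{WZ} J. Wess, B. Zumino, \emph{Consequences of anomalous Ward identities}, Phys. Lett. B 37 (1971).
\bibitem[Wi]{Wi} B. R. Williams, \emph{Renormalization for holomorphic field theories}, arXiv:1809.02661.
\bibitem[Ya]{Ya} T. Yano, \emph{Wakimoto-type realization via BV quantization}, arXiv:2611.37355.
\end{thebibliography}

\end{document}
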